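\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{Groups Definable in Presburger Arithmetic, by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We derive the classification of the groups definable in Presburger arithmetic,
up to finite index, from quantifier elimination and the pigeonhole principle.
\end{abstract}

\section{Introduction}
Onshuus and Vicar\'ia \cite{OV} showed that a group definable in a model $Z$ of
Presburger arithmetic is abelian-by-finite, and they classified the bounded
ones. Starting from these two theorems, Acosta L\'opez \cite{Ac} showed that
every definable group is, up to finite index, a quotient of $Z^r\times O(a)$ by
a lattice, where $O(a)$ is the group generated by a box. We give a short proof
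of this result, which is Theorem \ref{main} below. We assume only quantifier
elimination and the piecewise linearity of definable functions, and $Z$ need
not be saturated. The two theorems of \cite{OV} are not used, and they follow
from Theorem \ref{main}.

The proof in \cite{Ac} finds a copy of $Z^r$ in the group by means of an
idempotent in a pro-definable semigroup of types. It then applies \cite{OV} to
the quotient and determines the extension from a cocycle. We treat the bounded
and unbounded directions together. Cut the group off at a radius $T$ larger
than all of $Z$, and count points in a nonstandard model of arithmetic. A
positive proportion of the points form a box. By the pigeonhole principle, the
group law is ordinary addition on a box of comparable size. By the pigeonhole
principle again, the resulting local morphism is unchanged when $T$ is suitably
moved, so it is defined in $Z$. Its long sides give $Z^r$ and its short sides
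give $O(a)$. Since the box is large, the subgroup obtained has finite index and
the kernel is a lattice.

The plan of making the group law additive near a point, extending to a
morphism and identifying the kernel is due to Eleftheriou and Starchenko
\cite{ES} in ordered vector spaces. See \cite{El} for the non-compact case, and
\cite{OV} for Presburger arithmetic, where identity \eqref{additive} is proved
near a generic point. What we add is a way to obtain this identity on a box
known from the outset to be large, and the elimination of $T$. The counting
tools are familiar. Nonstandard counting is used for approximate groups in
\cite{Hr}, and Presburger sets are counted and cut into boxes in \cite{CH}.
Lemma \ref{box} is an easy relative of that decomposition and of the discrete
John theorem \cite{TV}. Choosing a good radius from polynomial growth goes back
to \cite{Gr}, and Proposition \ref{local} ends with Ruzsa's covering argument
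\cite{TV}.

\section{Boxes in definable sets}
Throughout, $Z$ is a $Z$-group, that is, a model of the theory of
$(\mathbb{Z},+,<)$. Definable means definable with parameters in the language
$\{+,<\}$. Integers and rationals are always standard, and $C,K,L,N$ denote
positive integers which may change from one statement to the next. An element
is \emph{infinite} if it is greater than every integer. For tuples we write
$|x|=\max_i|x_i|$, $[0,h)=\prod_i[0,h_i)$ and $[-h,h]=\prod_i[-h_i,h_i]$.
Tuples of length zero are allowed. Rational matrices act on the divisible hull.

We use two standard facts, for which see \cite[Section 3.1]{Ma} and
\cite[Theorem 1]{Cl}.
\begin{prop}\label{qe}
The following hold in every $Z$-group.
\begin{enumerate}
\item Quantifiers are eliminated in the language with $+,-,0,1,<$ and the
congruences modulo positive integers. So a definable set is a finite union of
sets of the form
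\[\{x\mid x\equiv e \bmod N,\ \ell_1x\geq\alpha_1,\dots,\ell_mx\geq\alpha_m\},\]
where $e$ is an integer vector and the $\ell_j$ are nonzero integer linear
forms.
\item The domain of a definable function $f$ is a finite union of definable
sets, on each of which $f(x)-f(x')=P(x-x')$ for some rational matrix $P$.
\end{enumerate}
\end{prop}

Fix a $|Z|^+$-saturated elementary extension $M$ of the ordered \emph{ring}
$\mathbb{Z}$, and embed $Z$ elementarily in $(M,+,<)$. A bounded definable set
$X\subset M^n$ has a cardinality $\#X\in M$, and the rules for counting finite
sets hold by transfer. The multiplication of $M$ is used only for counting. It
does not enter the meaning of ``definable''.

\begin{lem}\label{box}
Let $A$ be an elementary substructure of $(M,+,<)$, and let $X\subset M^n$ be
nonempty, bounded and $A$-definable. There are $c\in M^n$, a tuple $h\in A^d$
of infinite elements, and an integer $n\times d$ matrix $D$ of rank $d$, such
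that $c+D[0,h)\subset X$ and $\#X\leq K\,\#[0,h)$ for some $K$.
\end{lem}
\begin{proof}
Passing to the largest of finitely many pieces, we may assume that $X$ has the
form displayed in Proposition \ref{qe}. As $X$ is bounded, we may add redundant
inequalities so that the $\ell_j$ span all rational linear forms. Let $Y$ be
the largest intersection of $X$ with a coset of $mNM^n$. Put
$w_j=\max_Y\ell_j-\min_Y\ell_j\in A$, and let $y_j\in Y$ maximize $\ell_j$.
The point $c=(y_1+\dots+y_m)/m$ belongs to $y_1+NM^n$ and satisfies
$\ell_jc\geq\alpha_j+w_j/m$. Therefore
\begin{equation}\label{center}
c+x\in X\quad\text{if } x\in NM^n \text{ and } |\ell_jx|\leq w_j/m
\text{ for all } j.
\end{equation}

Number the forms so that $w_1\leq\dots\leq w_m$. Let $I$ be the set of $i$ such
that $\ell_i$ is not in the span of the preceding forms. Then
$(\ell_i)_{i\in I}$ is a basis, so $\#Y\leq\prod_{i\in I}(w_i+1)$. Let the
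columns of $D$ be the dual basis, multiplied by a positive integer so that all
entries are in $N\mathbb{Z}$. For $z\in M^I$, the element $\ell_jDz$ is a fixed
integer combination of the $z_i$ with $i\leq j$. So if $C$ is large enough and
$0\leq z_i\leq w_i/C$ for all $i\in I$, then \eqref{center} applies to $x=Dz$.

With $h_i=\lfloor w_i/C\rfloor+1$ we get $c+D[0,h)\subset X$ and
$\#Y\leq C^n\,\#[0,h)$. Finally delete the $h_i$ which are not infinite, with
their columns. This changes $\#[0,h)$ by a finite factor.
\end{proof}

For a tuple $h\in M^d$ of infinite elements define
\[S_N(h)=\{x\in NM^d\mid N|x_i|\leq h_i\text{ for all }i\},\qquad
S(h)=\bigcap_N S_N(h).\]
Thus $S(h)$ is the largest $\mathbb{Q}$-vector space contained in $[-h,h]$.
When $d=1$ it contains a positive element, by saturation.

\begin{lem}\label{density}
Let $h\in M^d$ be a tuple of infinite elements. Let $f$ be a definable function
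on a set $Y\subset[0,h)$ with $\#[0,h)\leq K\,\#Y$. There are $u\in Y$ and a
rational matrix $P$ such that $u+x\in Y$ and $f(u+x)=f(u)+Px$ for all
$x\in S(h)$.
\end{lem}
\begin{proof}
Shrinking $Y$ and increasing $K$, we may assume that $f(x)-f(x')=P(x-x')$ on
$Y$, and that $Y$ has the form displayed in Proposition \ref{qe}. Write
$\ell_jx=\sum_i\ell_{ji}x_i$ and put $w_j=\max_i|\ell_{ji}|h_i$. If this
maximum is attained at $i$, then the slab $|\ell_jx-\alpha_j|\leq w_j/L$ meets
each line parallel to the $i$-th axis in at most $2h_i/L+1\leq 3h_i/L$ points.
So it contains a proportion at most $3/L$ of $[0,h)$.

Taking $L>3mK$, we find $u\in Y$ outside all $m$ slabs. For $x\in S(h)$ we have
$x\in NM^d$ and $|\ell_jx|\leq w_j/L$ for all $j$, so $u+x\in Y$.
\end{proof}

\section{The group law on a large box}
Fix a definable group $G\subset Z^n$, and let $G(M)$ be the group defined by
the same formulas in $M$. We write the group law multiplicatively, and $+$ is
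always the addition of tuples. For $t\in M$ put
$G_t=\{g\in G(M)\mid |g|\leq t\}$.

\begin{lem}\label{radius}
There is $T\in M$, greater than every element of $Z$, with the following
property. For every $Z$-definable function $f$ with values in $G(M)$ and every
$C$, there is $K$ such that
\[\#\{f(x)\mid x\in{\rm dom}(f),\ |x|\leq CT\}\leq K\,\#G_T.\]
\end{lem}
\begin{proof}
Take $T_0\in M$ above $Z$. As $0<\#G_t\leq(2t+1)^n$ for $t\geq T_0$, transfer
gives a $T\geq T_0$ at which $\#G_t/t^{n+1}$ is largest among all $t\geq T_0$.
Then $\#G_{LT}\leq L^{n+1}\#G_T$ for every $L$. By Proposition \ref{qe} applied
in $Z$, there are $N$ and $\alpha\in Z$ with $|f(x)|\leq N|x|+\alpha$ for all
$x$. So the set in the statement is contained in some $G_{LT}$.
\end{proof}

Fix such a $T$, and let
\[A=\{x\in M\mid Nx\in Z+\mathbb{Z}T\text{ for some }N\}.\]
This is a pure subgroup of $M$ containing $1$. So it is a $Z$-group, and an
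elementary substructure of $(M,+,<)$ by quantifier elimination. For $x\in A$
let $q(x)\in\mathbb{Q}$ be the coefficient of $T$ in $x$. Then $x$ lies below,
in, or above $Z$ according as $q(x)$ is negative, zero, or positive.

\begin{lem}\label{flat}
There are $g\in A^n$, a tuple $h\in A^d$ of infinite elements, and an integer
$n\times d$ matrix $D$ of rank $d$, such that $\#G_T\leq K\,\#[0,h)$ for some
$K$, $g+D[-h,h]\subset G_T$, and
\begin{equation}\label{additive}
(g+Dx)\,g^{-1}\,(g+Dy)=g+D(x+y)
\end{equation}
for all $x,y\in[-h,h]$.
\end{lem}
\begin{proof}
Apply Lemma \ref{box} to $G_T$, and write $B=[0,h)$, $S=S(h)$ and
$\iota(x)=c+Dx$. By Lemma \ref{radius}, the map
$(x,y,z)\mapsto\iota(x)^{-1}\iota(z)\iota(y)^{-1}$ takes at most $K\,\#B$
values on $B^3$, for some $K$. So it takes some value $k$ at least
$(\#B)^2/K$ times. As $\iota$ is injective, this says that the equation
\[\iota(x)\,k\,\iota(y)=\iota(z)\]
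defines $z\in B$ as a function of $(x,y)$ on a subset of $B^2$ of proportion at
least $1/K$. Lemma \ref{density} gives $u,v,w\in B$ and rational $d\times d$
matrices $P,Q$ such that
\begin{equation}\label{product}
\iota(u+x)\,k\,\iota(v+y)=\iota(w+Px+Qy)\qquad\text{for all }x,y\in S,
\end{equation}
with all three arguments of $\iota$ in $B$.

The $\mathbb{Q}$-vector spaces $PS$ and $QS$ lie in $B-w\subset[-h,h]$, so they
lie in $S$. By cancellation in \eqref{product}, $Q$ is injective on $S$. Hence
$Q$ is nonsingular: otherwise a nonzero integer vector in its kernel,
multiplied by a positive element of $S(\min_ih_i)$, would contradict this. By
the Cayley--Hamilton theorem $Q^{-1}$ is a rational polynomial in $Q$, so
$Q^{-1}S\subset S$.

Let $x,y\in S$ and put $y'=Q^{-1}Py\in S$. By \eqref{product},
\[\iota(u+x)\,k\,\iota(v+y')=\iota(w+Px+Py)=\iota(u+x+y)\,k\,\iota(v).\]
The case $x=0$ gives $k\,\iota(v+y')=\iota(u)^{-1}\iota(u+y)\,k\,\iota(v)$.
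Substituting this and cancelling $k\,\iota(v)$, we get
\[\iota(u+x)\,\iota(u)^{-1}\iota(u+y)=\iota(u+x+y).\]
So for $g=\iota(u)$ and all $x,y\in S$, the points $g+Dx$ and $g+Dy$ are in
$G_T$ and \eqref{additive} holds.

By saturation the same is true for all $x,y$ in some $S_N(h)$. Replace $D$ by
$ND$ and $h_i$ by $\lfloor h_i/N^2\rfloor$, which changes $\#[0,h)$ by at most
a finite factor. Now everything holds, except possibly $g\in A^n$. But the
conditions on $g$ are first order over $A$, so some $g\in A^n$ satisfies them.
\end{proof}

Next we return from $M$ to $Z$. The boxes in the following statement are taken
in $Z$.

\begin{prop}\label{local}
There are $r,s\geq0$, a tuple $a\in Z^s$ of infinite elements, and an injective
map $\phi:Z^r\times[-a,a]\to G$ definable in $Z$, such that:
\begin{enumerate}
\item $\phi(0)=1$, and $\phi(x)\phi(y)$ depends only on $x+y$.
\item Finitely many left translates of $\phi(F)\phi(F)^{-1}$ cover $G$, where
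$F=Z^r\times[0,a)$.
\end{enumerate}
If $G$ is bounded, then $r=0$.
\end{prop}
\begin{proof}
Take $g,h,D$ from Lemma \ref{flat}. Order the coordinates so that
$h_1,\dots,h_r$ are above $Z$ and $a=(h_{r+1},\dots,h_d)$ is in $Z^s$. If $G$
is bounded, then $r=0$ because $g+D[-h,h]\subset G(M)$. For $x$ in
$[-h,h]\cap Z^d=Z^r\times[-a,a]$ define
\[\phi(x)=g^{-1}(g+Dx)\in G(M)\cap A^n.\]
This map is injective, and it satisfies 1 by \eqref{additive}.

We show that $\phi$ takes values in $Z^n$. Choose a positive $\eta\in S(T)$,
and for each integer $m\geq0$ define $\sigma_m:A\to M$ by
$\sigma_m(x)=x+mq(x)\eta$. This map is additive, fixes $Z$, preserves
congruence classes, and satisfies $\sigma_m(x)\geq x$ for $x>0$. By quantifier
elimination it is elementary. Put $g_m=\sigma_m(g)$. Since
$\sigma_m(T)\leq2T$ and $\sigma_m(h_i)\geq h_i$, we have
$g_m+D[-h,h]\subset G_{2T}$, and \eqref{additive} holds on $[-h,h]$ with $g_m$
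in place of $g$.

By Lemmas \ref{radius} and \ref{flat}, $\#G_{2T}\leq K\,\#[0,h)$ for some $K$.
So the sets $g_m+D[0,h)$ are not pairwise disjoint, and $g_{m'}=g_m+Dz$ for
some $m\neq m'$ and $z\in[-h,h]$. For $x$ in the domain of $\phi$, identity
\eqref{additive} for $g_m$ at the pair $(z,x)$ gives
\[g_m^{-1}(g_m+Dx)=g_{m'}^{-1}(g_{m'}+Dx).\]
This says that $\sigma_m(\phi(x))=\sigma_{m'}(\phi(x))$. So $q$ vanishes on
every coordinate of $\phi(x)$, that is, $\phi(x)\in Z^n$.

The graph of $\phi$ is therefore the set of points of $Z^{d+n}$ satisfying a
certain quantifier-free formula over $A$. An inequality $\ell x\geq\alpha$ with
$\alpha\in A\setminus Z$ has constant truth value on tuples from $Z$. Replacing
such inequalities by their truth values, we see that $\phi$ is definable in
$Z$.

For 2, suppose that $k_1,\dots,k_p\in G$ and that the sets $k_i\phi(F)$ are
pairwise disjoint. Then the $Z$-definable map $(k,x)\mapsto k\phi(x)$ is
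injective on $\{k_1,\dots,k_p\}\times F$. This remains true when its defining
formula over $Z$ is interpreted in $M$, where $F(M)$ contains $[0,h)$. As
$|k_i|\leq T$ and $|h|\leq CT$ for some $C$, Lemma \ref{radius} gives
$p\,\#[0,h)\leq K\,\#G_T$ with $K$ independent of $p$. So $p$ is bounded, by
Lemma \ref{flat}. Choose the $k_i$ with $p$ maximal. For every $k\in G$ the set
$k\phi(F)$ meets some $k_i\phi(F)$, and then $k\in k_i\phi(F)\phi(F)^{-1}$.
\end{proof}

\section{The classification of definable groups}
From now on we work in $Z$. For a tuple $a\in Z^s$ of infinite elements let
$O(a)=\bigcup_N[-Na,Na]$, a subgroup of $Z^s$.

\begin{lem}\label{extension}
Let $\phi$ and $F$ be as in Proposition \ref{local}. There is a group morphism
$\psi:Z^r\times O(a)\to G$ which agrees with $\phi$ on $F$, and whose
restriction to each $Z^r\times[-Na,Na]$ is definable.
\end{lem}
\begin{proof}
By item 1 of the proposition the values of $\phi$ commute, and
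$\phi(x)\phi(y)=\phi(x+y)$ whenever all three terms are defined. Let
$\epsilon_i$ be the vector with $a_i$ in position $r+i$ and zeros elsewhere.
Let $\Gamma=\bigoplus_i\mathbb{Z}\epsilon_i$, and let $\chi:\Gamma\to G$ be the
morphism with $\chi(\epsilon_i)=\phi(\epsilon_i)$. Each element of
$Z^r\times O(a)$ is uniquely $\gamma+x$ with $\gamma\in\Gamma$ and $x\in F$.
Define
\[\psi(\gamma+x)=\chi(\gamma)\phi(x).\]
If $x,y\in F$, then $x+y=\delta+z$ with $z\in F$ and $\delta$ a sum of distinct
$\epsilon_i$. All such sums are in the domain of $\phi$, so
$\phi(x)\phi(y)=\phi(\delta)\phi(z)=\chi(\delta)\phi(z)$. It follows that
$\psi$ is a morphism. On $Z^r\times[-Na,Na]$ only finitely many $\gamma$ occur,
so $\psi$ is definable there.
\end{proof}

We recall the groups that appear in the classification, following \cite{Ac}
and \cite{OV}. Let $\pi:O(a)\to\mathbb{R}^s$ be the morphism whose $i$-th
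coordinate is the standard part of $x_i/a_i$. Its kernel is denoted $o(a)$. A
\emph{local lattice} of $O(a)$ is a subgroup
$\Lambda_0=\bigoplus_{i=1}^s\mathbb{Z}b_i$ such that
$\pi(b_1),\dots,\pi(b_s)$ is a basis of $\mathbb{R}^s$.

For $N$ large, $[-Na,Na]$ meets every coset of $\Lambda_0$, while
$\Lambda_0\cap[-2Na,2Na]$ is finite. So there is a definable set
$X_1\subset[-Na,Na]$ of coset representatives, for example the
lexicographically least ones. Given $v_1,\dots,v_s\in Z^r$, the set
$Z^r\times X_1$ is then a set of representatives for
\[(Z^r\times O(a))\Big/\bigoplus_i\mathbb{Z}(v_i,b_i).\]
The induced operation on $Z^r\times X_1$ involves only finitely many lattice
vectors, so it is definable. In this way the quotient is a definable group.

\begin{teo}\label{main}
Let $G$ be a group definable in a $Z$-group $(Z,+,<)$. There are a tuple
$a\in Z^s$ of infinite elements, a local lattice $\bigoplus_i\mathbb{Z}b_i$ of
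$O(a)$, and $v_1,\dots,v_s\in Z^r$, such that
\[(Z^r\times O(a))\Big/\bigoplus_i\mathbb{Z}(v_i,b_i)\]
is definably isomorphic to a definable subgroup of finite index in $G$. In
particular $G$ is abelian-by-finite. If $G$ is bounded, one can take $r=0$.
\end{teo}
\begin{proof}
Take $r,a,F$ from Proposition \ref{local} and $\psi$ from Lemma
\ref{extension}. Put $E=Z^r\times O(a)$, $H=\psi(E)$ and $\Lambda=\ker\psi$.

By Proposition \ref{local}, $G$ is a finite union of sets $k_i\psi(F-F)$. So
$H$ has finite index, and it is the union of those sets for which $k_i\in H$.
Choosing preimages of these $k_i$, we find $N$ such that $H=\psi(W)$ for
$W=Z^r\times[-Na,Na]$. Thus $H$ is definable, and $E=\Lambda+W$.

Define $\rho:E\to\mathbb{R}^s$ by $\rho(v,x)=\pi(x)$. If $\lambda\in\Lambda$
and $|\rho(\lambda)|<1$, then $\lambda\in F-F$, and so $\lambda=0$ because
$\psi$ is injective on $F$. Hence $\rho$ maps $\Lambda$ isomorphically onto a
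discrete subgroup of $\mathbb{R}^s$. This subgroup spans $\mathbb{R}^s$,
because
\[\mathbb{Z}^s\subset\rho(E)\subset\rho(\Lambda)+[-N,N]^s.\]
So it is generated by a basis of $\mathbb{R}^s$. Lifting this basis gives
$\Lambda=\bigoplus_i\mathbb{Z}(v_i,b_i)$, with $\bigoplus_i\mathbb{Z}b_i$ a
local lattice of $O(a)$.

Finally, the isomorphism $E/\Lambda\to H$ induced by $\psi$ is definable, since
on the set of representatives $Z^r\times X_1$ it is the restriction of $\psi$.
\end{proof}

\end{document}
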